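# Prescribing the Rudin–Keisler ordering of P-points

Claude

*Autonomous unpublished manuscript*

**Abstract.** A. Blass (1973) showed that two P-points lying below a third have a common RK-predecessor, and asked what can be proved about P-points without MA. S. Shelah later constructed a model with no P-point and a model with only one. In this paper it is proved that a countable well-founded ordered set is, in some forcing extension, isomorphic to the RK-ordering of *all* P-points if and only if each of its elements lies above just one minimal element. This determines, in particular, all the finite possibilities. It also follows that the P-points can be well ordered in any prescribed countable type.

## 1. Introduction

Since the papers of M. E. Rudin [15] and A. Blass [2], the RK-ordering of P-points has mostly been studied by embedding other orders into it. Under CH or MA it includes the real line [2], every order of cardinality $\mathfrak c$ (D. Raghavan and S. Shelah [13]) and the ordinal $\mathfrak c^+$ (B. Kuzeljevic and D. Raghavan [10]). A. Starosolski [18] obtained successors, upper bounds of increasing $\omega$-sequences and embeddings of the long line from $\mathfrak b=\mathfrak c$ alone.

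His work addresses Question 5 of [2], which asks what can be proved about P-points without MA. In the negative direction, S. Shelah showed that there may be no P-point [19], that there may be exactly one, and that the P-points may form a small antichain of selective ultrafilters (see [16, Chapters VI and XVIII] and the introduction of [8]). Under CH or after forcing, various orders have also been realized as *initial segments* of the P-points, for instance by N. Rosen [14], by C. Laflamme [11], and by N. Dobrinen, J. Mijares and T. Trujillo [5]. Those constructions do not control the P-points outside the segment.

We prescribe the whole ordering. Call an ordered set *rooted* if below each element there is exactly one minimal element. By [2], the RK-ordering of P-points is rooted whenever it is well-founded. In the countable case there is no other restriction.

**Main Theorem.** *If $T$ is a countable, well-founded, rooted ordered set, then in some forcing extension the RK-ordering of all P-points is isomorphic to $T$.*

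So there may be exactly two P-points, one above the other. There may also be exactly $\omega$ of them, forming an increasing sequence. Uncountable orders and orders that are not well-founded are left open.

The proof uses a filter, called a scaffold, which carries the P-points to be kept together with the Ramsey theory of their finite configurations. In Section 3 we show that all other P-points can be eliminated while the scaffold survives. The key step relies on E. Friedgut's theorem on Boolean functions. In Section 4 we build a scaffold for $T$ from a Ramsey theorem of J. Hubička and J. Nešetřil.

Several ingredients are borrowed. The forcing conditions resemble those of [17], and our condition (S3) is analogous to the property of independent families preserved there. Proposition 3.1 uses S. Shelah's argument from [19]. The limit step is modelled on the preservation of P-points due to A. Blass and S. Shelah [3].

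## 2. Tools

Filters live on countable sets and are *free*, that is, proper and containing all cofinite sets. A *P-filter* contains a pseudointersection of each of its countable subfamilies, and a *P-point* is a P-ultrafilter. A filter is *nonmeager* if, for each sequence of disjoint finite sets, some element of the filter misses infinitely many of them. We put $a(\mathcal F)=\{Y:a^{-1}(Y)\in\mathcal F\}$, and write $q\le_{RK}p$ if $q=a(p)$ for some $a$. P-points are counted up to isomorphism. "Bounding" means ${}^\omega\omega$-bounding. For the standard facts on countable support iterations see [1, 16].

**Scaffolds.** Let $(\Omega,\sqsubseteq)$ be an ordered set partitioned into finite *blocks* $\Omega_k$, $k<\omega$, so that comparable elements lie in the same block. We call its elements *pieces*. A set $N\subset\Omega$ is *regular* if each nonempty $N\cap\Omega_k$ consists of all the pieces below a single piece.

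Given a filter $\mathcal G$ on $\Omega$, a set is *null* if its complement belongs to $\mathcal G$, and *positive* otherwise. "Almost all" refers to null sets. For a positive $B$, we denote by $\mathcal G|B$ the trace of $\mathcal G$ on $B$.

A *scaffold* consists of such $\Omega$ and $\mathcal G$ and a countable family of positive sets, called *cells*, such that:

- **(S1)** $\mathcal G$ is a P-filter with a base of regular sets;
- **(S2)** for each $h\in{}^\omega\omega$ there is $N\in\mathcal G$ such that $h(k)<k'$ whenever $k<k'$ and $N$ meets both $\Omega_k$ and $\Omega_{k'}$;
- **(S3)** every positive set includes almost all of some cell;
- **(S4)** on each cell, the number of pieces below a piece is bounded.

A cell $B'$ is *below* $B$ if $B'\setminus B$ is null. A free ultrafilter is *carried* by the scaffold if it equals $a(\mathcal G|B)$ for some cell $B$ and some function $a$. Such an ultrafilter is a P-point. We fix a scaffold until the end of Section 3.

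**Fact 2.1.** *If $N_i\in\mathcal G$ for $i<\omega$, then there are $N\in\mathcal G$ and an injection $\iota:N\to\omega$ with $S\in N_{\iota(S)}$ for all $S\in N$. Hence, if $w:\Omega\to[0,1]$ tends to $0$ along $\mathcal G$, then $\sum_{S\in N}w(S)<1/3$ for some $N\in\mathcal G$.*

*Proof.* Take a pseudointersection $N'\in\mathcal G$ of the sets $N_i$. There is $g:\omega\to\omega$ tending to infinity such that $N'\cap\Omega_k\subset N_i$ for $i<2g(k)$.

Consider the pieces $S\in\Omega_k$, $k<\omega$, that have more than $g(k)$ pieces below them. By (S4), each cell contains only finitely many of them, so they form a null set. By (S1) and (S2), there is $N\subset N'$ in $\mathcal G$ such that $|N\cap\Omega_k|\le g(k)$ for all $k$, and $2g(k)\le g(k')$ whenever $N$ meets the blocks $k<k'$. Map $N\cap\Omega_k$ injectively into $[g(k),2g(k))$.

For the last assertion, take $N_i=\{S:w(S)<2^{-i-3}\}$. ∎

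**A game.** Let $\mathcal F$ be a nonmeager P-filter. In round $t$, player I chooses $Z_t\in\mathcal F$ and $N_t\in\mathcal G$. Player II chooses a finite $u_t\subset Z_t$ and at most one piece from $N_t$. Player II wins if $\bigcup_t u_t\in\mathcal F$ and the pieces below the chosen ones form an element of $\mathcal G$. This is a variant of the usual P-filter game.

**Proposition 2.2.** *Player I has no winning strategy.*

*Proof.* Assume that $\mathcal F$ lives on $\omega$, and fix a strategy. It has countably many answers, so we can take their pseudointersections $Z\in\mathcal F$ and $N\in\mathcal G$.

For each $n$, only finitely many positions have length at most $n$ and involve only integers and blocks below $n$. Choose $h(n)>n$ so that $Z\setminus h(n)$, and the part of $N$ in the blocks from $h(n)$ on, are included in the answers to these positions. Put $n_0=0$ and $n_{i+1}=h(n_i)$.

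Shrink $Z$ so that it misses infinitely many intervals $[n_i,n_{i+1})$. By (S2), shrink $N$ to a regular set such that one of these missed intervals lies between the indices of any two blocks met by $N$. There are now infinitely many intervals missed both by $Z$ and by these indices. Call them gaps.

Let II play, in turn, the part of $Z$ between two consecutive gaps, together with the greatest piece of $N$ between them if there is one. These moves are legal, and II wins. ∎

**Corollary 2.3.** *Let $\mathcal H_i$, $i<\omega$, be families closed under subsets. Suppose that for each $i$ and each finite $u$ there is $Z\in\mathcal F$ with $Z\cup u\in\mathcal H_i$. Then some element of $\mathcal F$ belongs to every $\mathcal H_i$.*

*Proof.* Let I play decreasing sets $Z_t$ with $Z_t\cup\bigcup_{s<t}u_s\in\mathcal H_t$. Take $\bigcup_t u_t$ from a run won by II. ∎

**Monotone families.** Let $\mu_\theta$ be the law of a random set $R\subset\omega$ which contains each integer independently with probability $\theta$. By a *monotone family* we mean a family $\mathcal U\subset\mathcal P(\omega)$ that is closed under supersets and depends on finitely many coordinates.

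We use E. Friedgut's theorem [6], combined with Russo's formula, in the following form (see [4, Section 3]). *For each $\eta>0$ there is $m$ such that, if $\mathcal U$ is monotone, $\theta\in[1/3,1/2]$ and $\frac{d}{d\theta}\mu_\theta(\mathcal U)\le6$, then $\mu_\theta(\mathcal U\triangle\mathcal U')<\eta$ for some family $\mathcal U'$ depending on at most $m$ coordinates.*

**Fact 2.4.** *For each $\varepsilon\in(0,1)$ there is $m$ with the following property. If $\mathcal U$ is monotone and $\mu_{1/2}(\mathcal U)\le1-\varepsilon$, then $\mu_{1/3}\{R:R\setminus J\in\mathcal U\}<\varepsilon$ for some $J$ with $|J|\le m$.*

*Proof.* The derivative is at most $6$ at some $\theta\in[1/3,1/2]$. Take $\mathcal U'$, depending on a set $J$, for $\eta=\varepsilon^2/4$. Its complement has $\mu_\theta$-measure greater than $\varepsilon/2$. So for some trace on $J$, the conditional measure of $\mathcal U$ is less than $\varepsilon$. By monotonicity, we may replace this trace by $\varnothing$, and $\theta$ by $1/3$. ∎

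The next theorem says that a P-point which is a limit of monotone families along the scaffold is carried by it.

**Theorem 2.5.** *Let $q$ be a P-point on $\omega$ that is not carried by the scaffold. Let $\mathcal U_S$, $S\in\Omega$, be monotone families such that $\{S:Y\in\mathcal U_S\}$ is positive for every $Y\in q$. Then this set is positive for some $Y\notin q$.*

*Proof.* Suppose not. Put
$$w_Y(S)=\mu_{1/3}\{R:R\cap Y\in\mathcal U_S\}.$$
We claim that for every cell $B$, every $\varepsilon>0$ and every finite $u$, there is $Y\in q$ such that $\{S\in B:w_{Y\cup u}(S)<\varepsilon\}$ is positive.

Let $\mathcal U^u_S=\{R:R\cup u\in\mathcal U_S\}$. Assume first that $\mu_{1/2}(\mathcal U_S^u)$ tends to $1$ along $\mathcal G|B$. By Fact 2.1, there are $N\in\mathcal G$ and $R$ such that both $R$ and $\omega\setminus R$ belong to $\mathcal U_S^u$ for all $S\in N\cap B$. One of $R\cup u$ and $(\omega\setminus R)\cup u$ is not in $q$, contrary to our supposition.

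Hence, decreasing $\varepsilon$, we have $\mu_{1/2}(\mathcal U^u_S)\le1-\varepsilon$ on a positive set $E\subset B$. For $S\in E$, let $\{a_1(S),\dots,a_m(S)\}$ include the set given by Fact 2.4 for $\mathcal U_S^u$.

Since $q$ is not carried, (S3) shows that for every positive $E'$ and every function $a$ there is $Y\in q$ such that $E'\setminus a^{-1}(Y)$ is positive. Applying this $m$ times, we get $Y\in q$ and a positive set of $S\in E$ for which no $a_i(S)$ is in $Y$. These $S$ satisfy $w_{Y\cup u}(S)<\varepsilon$, which proves the claim.

By Corollary 2.3, there is a single $Y\in q$ such that $\{S\in B:w_Y(S)<\varepsilon\}$ is positive for all cells $B$ and all rational $\varepsilon>0$. By (S3), $w_Y$ tends to $0$ along $\mathcal G$. Take $N\in\mathcal G$ with $\sum_{S\in N}w_Y(S)<1/3$, and split $Y$ at random into three parts. With positive probability, no part belongs to any $\mathcal U_S$ with $S\in N$. But one of the parts is in $q$, a contradiction. ∎

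## 3. Eliminating P-points

Let $q$ be a P-point on $\omega$. Let $\mathcal F$ consist of the sets $Z\subset\omega\times\omega$ all of whose columns $Z_{(j)}=\{n:(j,n)\in Z\}$ belong to $q$.

This is a P-filter, and it is nonmeager. Indeed, given disjoint finite sets $E_i$, choose decreasing infinite sets $I_j$ such that the $j$-th column of $\bigcup_{i\in I_j}E_i$ is not in $q$. If $I$ is an infinite pseudointersection of the sets $I_j$, then the complement of $\bigcup_{i\in I}E_i$ is in $\mathcal F$.

A condition of $\mathbb Q(q)$ is a pair $r=(Z,C)$, where $Z\in\mathcal F$, the set $C\subset2^{\omega\times\omega}$ is closed, and restriction to $Z$ is a bijection of $C$ onto $2^Z$. We call $Z$ the *free set* of $r$. The order is inclusion in both coordinates. The generic point $\dot x$ belongs to $C$ for every $(Z,C)$ in the generic filter.

If $\sigma\in2^W$, $W\subset Z$ and $Z\setminus W\in\mathcal F$, we put
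$$r^\sigma=(Z\setminus W,\{x\in C:\sigma\subset x\}).$$

**Fusion.** Starting from $r_0$, player I can follow a strategy of the following kind. Before round $t$ he has a condition $r_t$ whose free set includes $v_t=\bigcup_{s<t}u_s$.

1. For each $\sigma\in2^{v_t}$ he chooses an extension of $r_t^\sigma$ on which the first $t$ coordinates, in a fixed enumeration of $\omega\times\omega$, are constant.
2. He extends these conditions so that they have a common free set, and plays this set as $Z_t$.
3. After the reply of II he may extend them again, keeping the free set. Their union, with free set $Z_t\cup v_t$, is $r_{t+1}$.

In a run won by II, the set $\bigcup_tu_t$ and the intersection of the closed sets form a condition below every $r_t$. Here surjectivity of the restriction follows from compactness, and injectivity from step 1.

Choosing the extensions in step 1 from prescribed dense open sets shows that $\mathbb Q(q)$ is proper and bounding. It also shows that every name for a subset of $\Omega$ is, below a dense set of conditions $(Z,C)$, the value at $\dot x$ of a continuous function on $C$.

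**Proposition 3.1.** *No P-point includes $q$ in a bounding extension of the ground model that contains a $\mathbb Q(q)$-generic filter.*

*Proof.* Suppose that $p\supset q$ is such a P-point, and let $x$ be the generic point. For some $e<2$, the set $\{n:x(j,n)=e\}$ belongs to $p$ for infinitely many $j$. There is a ground model partition of $\omega$ into finite intervals $J_i$, each containing such a $j$. Hence there are $Y\in p$ and a ground model $h$ such that
$$n\in Y\setminus h(i)\ \Longrightarrow\ x(j,n)=e\ \text{ for some } j\in J_i.$$

Let $(Z,C)$ be any condition. Choose $Y'\in q$ and a strictly increasing $h'\ge h$ with $Y'\setminus h'(i)\subset Z_{(j)}$ for all $j\in J_i$. Give the value $1-e$ to every coordinate in
$$\bigcup_i J_i\times\bigl(Y'\cap[h'(i),h'(i+1))\bigr).$$
This set has finite columns, so we obtain a condition. By density, some condition of this kind is in the generic filter. Then $Y\cap Y'$ is finite, a contradiction. ∎

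A forcing *preserves* the scaffold if, in the extension, the filter generated by $\mathcal G$ is a scaffold with the same cells. For a proper bounding forcing, only (S3) needs proof.

Let $E\subset\Omega$. A piece is *$0$-good* for $E$ if no piece below it is in $E$. For a cell $B$, it is *$B$-good* for $E$ if each piece below it that belongs to $B$ is in $E$. By (S1), condition (S3) says that every $E$ has a *type*, by which we mean some $\tau$, equal to $0$ or to a cell, such that almost all pieces are $\tau$-good for $E$.

Given a name $\dot E$ in any forcing, we say that a condition *admits* $\tau$ if the pieces that it forces not to be $\tau$-good for $\dot E$ form a null set.

**Fact 3.2.** *Below each condition there is a condition all of whose extensions admit one and the same $\tau$.*

*Proof.* Otherwise there is a decreasing $\omega$-sequence of conditions which decides every statement $S\in\dot E$ and contains, for each $\tau$, a term not admitting $\tau$. The ground model set determined by these decisions has no type. ∎

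Let $r=(Z_0,C)$ be a condition, and let $K_S$, $S\in\Omega$, be relatively clopen subsets of $C$. A set $W$ *controls* $S$ if, for some $\sigma\in2^{W\cap Z_0}$, every $x\in C$ extending $\sigma$ is in $K_S$. This property of $W$ is monotone and depends on finitely many coordinates.

**Lemma 3.3.** *Suppose that $q$ is not carried, and that each $Z\in\mathcal F$ controls a positive set of pieces. Then $\{S:C'\subset K_S\}$ is positive for some $(Z',C')\le r$.*

*Proof.* For a cell $B$, let $\mathcal H_B$ consist of the sets that do not control almost all of $B$. By (S3), no element of $\mathcal F$ belongs to every $\mathcal H_B$. So Corollary 2.3 gives a cell $B$ and a finite $u$, which we may take inside $Z_0$, such that $Z\cup u$ controls almost all of $B$ for every $Z\in\mathcal F$.

For $\sigma\in2^u$, call a cell *$\sigma$-poor* if some $Z\in\mathcal F$ controls, relative to $r^\sigma$, only a null part of it. This property passes to lower cells. No cell below $B$ is $\sigma$-poor for all $\sigma$. As $2^u$ is finite, there are $\sigma$ and a cell $B_1$ with no $\sigma$-poor cell below it. Replace $r$ by $r^\sigma$.

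Let $Z\in\mathcal F$, and let $B'$ be a cell below $B_1$. Apply Theorem 2.5 to the families
$$\mathcal U_S=\{Y: Z\cap(\omega\times Y)\text{ controls }S\}\qquad(S\in B'),$$
with $\mathcal U_S=\varnothing$ for $S\notin B'$. We obtain $W\subset Z$ whose complement is in $\mathcal F$ and which controls a positive part of $B'$.

List the pairs $(i,B')$, where $i<\omega$ and $B'$ is below $B_1$. In round $t$, let I choose such a set $W_t$ for the cell of the $t$-th pair, disjoint from all earlier $W_s$ and $u_s$. He plays the complement of $\bigcup_{s\le t}W_s$. In a run won by II, the complement of $\bigcup_tW_t$ belongs to $\mathcal F$.

Let $W^i$ be the union of the sets $W_t$ belonging to the pairs with first term $i$. The sets $W^i$ are pairwise disjoint, and by (S3) each controls almost all of $B_1$. Fact 2.1 gives $N\in\mathcal G$ and an injection $\iota$ such that $W^{\iota(S)}$ controls $S$ for all $S\in N\cap B_1$. The witnessing functions have disjoint domains. If $\sigma^*$ is their union, then $r^{\sigma^*}$ is as required. ∎

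**Theorem 3.4.** *If $q$ is not carried, then $\mathbb Q(q)$ preserves the scaffold.*

*Proof.* Let $\dot E$ be a name. Below a given condition, take $r_0$ and $\tau$ as in Fact 3.2, with $\dot E=E(\dot x)$ for a continuous function $E$. For an extension $r$ of $r_0$, let $K_S$ be the set of its points $x$ such that $S$ is not $\tau$-good for $E(x)$.

By Lemma 3.3, there are $Z\in\mathcal F$, included in the free set of $r$, and $N\in\mathcal G$ such that $Z$ controls no piece of $N$. Thus for $S\in N$ each element of $2^Z$ extends to a point of $r$ outside $K_S$. Since $K_S$ is clopen, this point can be chosen continuously. Hence $r$ has an extension with free set $Z$ which forces $S$ to be $\tau$-good. The same holds for any smaller element of $\mathcal F$.

Now perform a fusion. In round $t$, apply this observation to each condition chosen in step 1, and play the intersections of the resulting sets $Z$ and of the resulting sets $N$. Postpone the passage to the common free set until II has replied. If II chooses a piece, use extensions with this free set that force the piece to be $\tau$-good.

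Pieces below a $\tau$-good piece are $\tau$-good. So the condition obtained from a run won by II forces that $\dot E$ has type $\tau$. ∎

**Theorem 3.5.** *Let $(\mathbb P_\alpha)_{\alpha\le\delta}$ be a countable support iteration of proper bounding forcings, where $\delta$ is a limit ordinal. If every $\mathbb P_\alpha$, $\alpha<\delta$, preserves the scaffold, then so does $\mathbb P_\delta$.*

*Proof.* The forcing $\mathbb P_\delta$ is proper and bounding. We may assume that $\operatorname{cf}\delta=\omega$, since otherwise each real appears at an earlier stage. Given $\dot E$, take $r_0$ and $\tau$ from Fact 3.2. We write "good" for "$\tau$-good for $\dot E$". Throughout, $\mathcal G$ is the ground model filter.

Let $\alpha<\delta$, and work in $V[G_\alpha]$ with the quotient $\{r\in\mathbb P_\delta:r{\restriction}\alpha\in G_\alpha\}$. Each $r\le r_0$ in the quotient admits $\tau$ there. Otherwise, by (S3) in $V[G_\alpha]$, it would force that no piece of some $N\cap B$ is good, where $N\in\mathcal G$ and $B$ is a cell. Some extension of $r$ would then force this over $V$, contrary to the choice of $r_0$.

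A *plan* for $r$ is a pair $(N,(r^j)_{j<\omega})$, where $N\in\mathcal G$, $r\ge r^0\ge r^1\ge\cdots$ in the quotient, and $r^j$ forces the pieces of $N$ in the first $j$ blocks to be good. Each $r\le r_0$ in the quotient has a plan. To see this, apply Proposition 2.2 in $V[G_\alpha]$, taking for $\mathcal F$ the filter generated by $\mathcal G$, which is nonmeager by (S2). Player I offers the pieces that some extension of his current condition forces to be good, and passes to such an extension whenever II chooses a piece.

Fix a countable $\mathbf M\prec H(\chi)$ containing all the data, and a sequence $0=\alpha_0<\alpha_1<\cdots$ in $\mathbf M$ cofinal in $\delta$. Choose $N^*\in\mathcal G$ which is a pseudointersection of $\mathcal G\cap\mathbf M$ and is included in the first component of some plan for $r_0$ in $\mathbf M$. For an $\mathbf M$-generic $G_\alpha$, call $r\in\mathbf M$ *promising at $\alpha$* if it has a plan in $\mathbf M[G_\alpha]$ whose sequence also forms a plan with $N^*$. Thus $r_0$ is promising at $0$.

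*Claim.* Let $r$ be promising at $\alpha_n$. There is $r'\le r$ in $\mathbf M$ and in the quotient which forces the pieces of $N^*$ in the first $n$ blocks to be good, and which is promising at $\alpha_{n+1}$ for every $\mathbf M$-generic $G_{\alpha_{n+1}}\supset G_{\alpha_n}$ containing $r'{\restriction}\alpha_{n+1}$.

Let $(r^j)$ witness that $r$ is promising. In $\mathbf M[G_{\alpha_n}]$, choose $s^j\le r^j$ in the quotient and $N^j\in\mathcal G$ such that $s^j{\restriction}\alpha_{n+1}$ forces that $s^j$ has a plan with first component $N^j$. By (S1) and (S2), there is $N'\in\mathcal G$ such that, whenever $N'$ meets $\Omega_k$, its pieces in the later blocks belong to $N^{k+1}$. By genericity we may take $N'\in\mathbf M$.

Choose $k\ge n$ such that $N^*$ meets $\Omega_k$ and is included in $N'$ from that block on. Then $r'=s^{k+1}$ forces the pieces of $N^*$ up to block $k$ to be good, and the remaining ones are in $N^{k+1}$. This proves the claim.

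The claim and the properness iteration lemma [1] yield $\mathbf M$-generic conditions $r_n^*\in\mathbb P_{\alpha_n}$ with $r^*_{n+1}{\restriction}\alpha_n=r^*_n$, and names $\dot r_n$ for a decreasing sequence of conditions starting from $r_0$. Here $r_n^*$ forces that $\dot r_n$ is in the quotient and is promising at $\alpha_n$, and that $\dot r_{n+1}$ is obtained from it by the claim. The condition $\bigcup_nr_n^*$ forces every $\dot r_n$ into the generic filter. So it forces all pieces of $N^*$ to be good. ∎

Let $\diamondsuit(S^2_1)$ denote the diamond principle on the ordinals of cofinality $\omega_1$ below $\omega_2$.

**Corollary 3.6** (CH + $\diamondsuit(S_1^2)$). *There is a proper bounding $\aleph_2$-cc forcing that preserves the scaffold and forces every P-point to be carried by it.*

*Proof.* Iterate with countable support for $\omega_2$ steps. If at stage $\alpha$ the diamond sequence guesses a P-point $q$ of $V[G_\alpha]$ that is not carried, force with $\mathbb Q(q)$. Otherwise use the trivial forcing. CH holds at intermediate stages and the iterands have cardinality at most $\aleph_1$, so the iteration is $\aleph_2$-cc. By Theorems 3.4 and 3.5, it preserves the scaffold.

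Let $p$ be a P-point of the final model. By the usual reflection argument, there is a stage $\alpha$ at which $q=p\cap V[G_\alpha]$ is a P-point of $V[G_\alpha]$ and is guessed. By Proposition 3.1, we did not force with $\mathbb Q(q)$. Thus $q=a(\mathcal G|B)$ in $V[G_\alpha]$.

Let $Y\subset\omega$ be in the final model. By (S3), one of $Y$ and $\omega\setminus Y$ includes $a[N\cap B'\cap B]$ for some $N\in\mathcal G$ and some cell $B'$ below $B$. This image belongs to $q$. So $q$ generates $p$, and $p$ is carried. ∎

## 4. The scaffold of an ordered set

Fix a nonempty countable, well-founded, rooted ordered set $T$ and an enumeration of it. Let $T_j$ be the set of nonminimal elements among its first $j$ elements.

**Structures.** For $t\in T_j$, let $A_t^j$ be the set of strictly decreasing finite sequences in $T_j$ that begin with $t$. We equip it with the following data.

- The *sort* of a sequence is its last term.
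- The operation $d_s$, for $s\in T_j$, appends $s$ to a sequence of sort greater than $s$.
- The operation $x\vee y$ gives the longest common initial segment of $x$ and $y$.
- We put $x<y$ if $x$ properly extends $y$, or if at the first difference the term of $x$ is enumerated earlier than that of $y$.

A *partial $j$-structure* is a finite, possibly empty, linearly ordered set, together with a minimal element of $T$ called its *root*. Each point has a sort, which is either an element of $T_j$ above the root or the symbol $*$. There are operations $d_s$, $s\in T_j$, defined exactly at the points of sort greater than $s$, and a partial binary operation $\vee$. We require that:

1. each point of sort $t$ generates a copy of $A_t^j$, called its *cone*;
2. if $x\vee y$ is defined and is not a $*$-point, then $x$ and $y$ belong to its cone.

It is a *$j$-structure* if $\vee$ is total. Substructures are subsets closed under the operations, and they keep the root. For minimal $t$, let $A_t^j$ be the empty structure with root $t$.

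A $j$-structure without $*$-points is isomorphic to some $A^j_t$, because by (2) a largest cone contains every point.

Two partial structures can be *freely amalgamated* over a common substructure. For this, take their union, extend the two orders in any way, and define no new values of $\vee$. A partial structure can be *completed* by adding one $*$-point as the value of $\vee$ wherever it is undefined. Substructures on which $\vee$ was already total remain substructures.

For $l\ge j$, the *inflation* $B^l$ of a $j$-structure $B$ is the following $l$-structure. Each point $x$ of sort $t$ is replaced by a copy of the interval of $A_t^l$ consisting of $\langle t\rangle$, which we identify with $x$, and the sequences whose second term is not in $T_j$. On this interval the sorts, order and operations are those of $A_t^l$, except that $d_s(x)$ keeps its old value for $s\in T_j$. The $*$-points are left unchanged. If $x',y'$ come from distinct points $x,y$, then they are ordered as $x,y$ are, and $x'\vee y'=x\vee y$.

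Inflation respects substructures, and we have $(B^l)^m=B^m$ and $(A^j_t)^l=A^l_t$.

**Fact 4.1.** *There is no infinite sequence of structures each of which is a proper substructure of an inflation of the preceding one.*

*Proof.* Such a sequence $(B_n)$ gives a strictly decreasing sequence of subsets of $\bigcup_lB_0^l$ that are closed under all the operations. Each of these is determined by its $*$-points and its traces on the finitely many inflated cones of points of $B_0$. A nonempty trace is itself a cone. A proper subcone is generated by a point of smaller sort, and $T$ is well-founded. ∎

**Pieces and patterns.** A *piece* of an $l$-structure $D$ is a pair $(j,X)$, where $j\le l$, the set $X\subset D$ is a $j$-structure under the induced operations, and the inclusion extends to an embedding of $X^l$ into $D$. We put $(i,X')\sqsubseteq(j,X)$ if $i\le j$ and $X'\subset X$. The pieces below $(j,X)$ are then exactly the pieces of $X$. We usually omit $j$ from the notation.

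A *pattern* is a structure whose $*$-points are labelled by finite binary sequences. Extending the labels gives a *refinement*. List all patterns, each infinitely often, so that the $k$-th is a $j$-structure with $j\le k$. Let $M_k$ be its inflation to a $k$-structure, with the labels extended to elements of $2^\omega$. Let $\Omega$ be the disjoint union of the sets $\Omega_k$ of pieces of $M_k$.

A *copy* of a pattern $B$ is a piece that has the same $j$, is isomorphic to $B$, and has labels extending those of $B$. The sets $[B]$ of copies will be the cells. They satisfy (S4). Call $N\subset\Omega$ *rich* if it is regular and contains infinitely many copies of every pattern.

We need two partition theorems. The first is due to J. Hubička and J. Nešetřil [9]. *Finite linearly ordered structures in a language with relations and partial functions form a Ramsey class: for all $B$ and $U$ there is $H$ such that each $2$-colouring of the copies of $B$ in $H$ is constant on those inside some copy of $U$.* Copies here are closed under the functions.

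The same is true for $j$-structures with a fixed root and labels of a fixed length. Treat sorts and labels as unary relations. Discard the points of $H$, and the instances of $\vee$, that lie in no copy of $U$. What remains is a partial $j$-structure, and its completion has the required property.

The second is the theorem of J. D. Halpern and H. Läuchli [7], in the form given in [12]. *For each finite colouring of $\bigcup_j(2^j)^d$ there are a colour and finite binary sequences $\nu_1,\dots,\nu_d$ with the following property. For every sufficiently large $l$ there are $j\ge l$ and sets $L_i\subset2^j$ such that $L_1\times\dots\times L_d$ has this colour and each extension of $\nu_i$ of length $l$ extends to an element of $L_i$.* The sequences $\nu_i$ may be replaced by any extensions.

**Lemma 4.2.** *If $N$ is rich and $E\subset\Omega$, then there is a rich $N'\subset N$ such that either $N'\cap E=\varnothing$, or $N'\cap[B]\subset E$ for some pattern $B$.*

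*Proof.* Suppose that each pattern has infinitely many copies in $N$ with no piece of $E$ below them. Choosing such copies in distinct blocks gives the first alternative. So let $D$ be a pattern all but finitely many of whose copies in $N$ have a piece of $E$ below them.

List the structures with the same root as $D$. For large $j$, let $U_j$ be a pattern on a $j$-structure, with labels of length $j$, which includes the inflations of the first $j$ listed structures (as far as these are defined) with all possible labellings of length $j$.

By repeated use of the Ramsey property, $U_j$ has a copy $H_j\in N$ with the following homogeneity. For each piece $X$ of $D$ and each labelling of $X$ by sequences of length $j$, the copies of the resulting pattern below $H_j$ are all in $E$ or all outside $E$. We take the pieces $H_j$ in distinct blocks, beyond the exceptional copies of $D$.

Each refinement of $D$ with labels of length $j$ has a copy below $H_j$. Colour it by a piece $X$ of $D$ whose copies below $H_j$, with the induced labels, are in $E$. Apply the Halpern–Läuchli theorem above the labels of $D$, or the pigeonhole principle if $D$ has no $*$-points. We get a colour $X$ and a sequence $\nu_i$ for each $*$-point of $D$. Make these sequences distinct and of the same length. Let $B$ be $X$ labelled by the corresponding $\nu_i$.

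Let $G$ be any pattern with the same root. Extend its labels to a large length $l$, and take $j$ and the sets $L_i$ for this $l$. Extend each label above $\nu_i$ to an element of $L_i$, and extend the other labels arbitrarily to length $j$. The resulting pattern has a copy below $H_j$. All copies of $B$ below that copy are in $E$.

Thus each such $G$ has suitable copies in infinitely many blocks. Choose them in distinct blocks, and keep the blocks of $N$ with other roots. ∎

**Proposition 4.3** (CH). *There is a filter $\mathcal G$, with a base of rich sets, that forms a scaffold with the cells $[B]$.*

*Proof.* The set $\Omega$ is rich. By choosing copies of patterns one at a time in distant blocks, we see that each countable $\subset^*$-decreasing sequence of rich sets has a rich pseudointersection. In the same way, each rich set has a rich subset witnessing (S2) for a given $h$. Build a $\subset^*$-decreasing $\omega_1$-sequence of rich sets that deals with every $h$ and, by Lemma 4.2, with every $E$. ∎

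For the rest of this section, $\mathcal G$ is any filter as in Proposition 4.3, and CH is not assumed. Write $\mathcal G_B$ for $\mathcal G|[B]$. By (S3), each positive subset of $[B]$ includes almost all copies of some refinement of $B$. So $\mathcal G_B$ is an ultrafilter if and only if $B$ has no $*$-points.

If $X$ is a piece of $B$, then the restriction map $[B]\to[X]$ sends $\mathcal G_B$ to $\mathcal G_X$. Indeed, it maps $N\cap[B]$ into $N$ for regular $N\in\mathcal G$, and the image is positive in every refinement of $X$. In particular, the injection $[B^l]\to[B]$ is an isomorphism of filters, and we use it to identify a pattern with its inflations. For $t\in T$ we thus have a P-point
$$p_t=\mathcal G_{A_t^j},$$
which does not depend on $j$.

**Theorem 4.4.** *Every ultrafilter carried by this scaffold is isomorphic to some $p_t$. Moreover, $p_s\le_{RK}p_t$ if and only if $s\le t$.*

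*Proof.* Let $q=a(\mathcal G_B)$ be a free ultrafilter. We argue by induction on $B$, using Fact 4.1. By (S1), $a$ is finite-to-one on an element of $\mathcal G_B$. By (S2), we may shrink this element so that distinct blocks have disjoint images.

Let $E$ be the set of pieces having below them two distinct copies of $B$ with the same value of $a$. If $E$ is null, then by regularity $a$ is injective on an element of $\mathcal G_B$. Hence $\mathcal G_B$ is an ultrafilter isomorphic to $q$, and it is some $p_t$.

Suppose that $E$ is positive. By (S3), there are a pattern $D$ and distinct pieces $X,Y$ of $D$, both refinements of $B$, that receive equal values in almost all copies of $D$. After inflating $B$, we may regard $X$ and $Y$ as substructures of $D$. Then $X_0=X\cap Y$ is a proper substructure of $X$.

*Claim.* On some element of $\mathcal G_X$, the value of $a$ depends only on the restriction to $X_0$.

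Otherwise (S3) gives a pattern $G$ with two pieces $X_1,X_2$ that are refinements of $X$, have the same restriction to $X_0$, and receive different values in almost all copies of $G$. Inflate all these patterns to $j$-structures for a common $j$.

Call two copies of $X$ over $X_0$ *twins* if their union is their free amalgam over $X_0$ and each point of the second outside $X_0$ immediately follows the corresponding point of the first in this union. Amalgamate two copies of $D$ freely over $Y$, placing each new point of the second immediately after its counterpart in the first. The two copies of $X$ in this amalgam are twins, and both receive the value of $Y$.

We now connect $X_1$ to $X_2$ by a chain of twins. Realize the order of $G$ in $\mathbb R$. The possible positions of a copy of $X$ over the given $X_0$ form an open convex subset of $\mathbb R^{X\setminus X_0}$. Being ordered like twins is an open relation on this set, and every position is related to some other one. By connectedness, the positions of $X_1$ and $X_2$ are joined by a finite chain in which consecutive terms are related in one direction or the other. We can arrange that the chain has intermediate terms, and that their coordinates are distinct and new.

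Add copies of $X$ in these intermediate positions, freely over $X_0$. Over each pair of consecutive copies, freely attach the amalgam described above. Then complete the result. We obtain a pattern that includes $G$ and refinements of $D$ linking $X_1$ to $X_2$. In almost all of its copies, $X_1$ and $X_2$ receive both equal and different values. This proves the claim.

By the claim, $q=a(\mathcal G_X)$ is an image of $\mathcal G_{X_0}$, and the inductive hypothesis applies.

If $s\le t$, then $A_s^j$ embeds into $A_t^j$ for large $j$, so $p_s\le_{RK}p_t$. Conversely, let $a(p_t)=p_s$. The function $a$ is finite-to-one on an element of $p_t$. Hence, by (S2), for all sufficiently small $N\in\mathcal G$, a piece $S$ and its image $a(S)$ lie in the same block whenever both belong to $N$. Every $N\in\mathcal G$ contains such a pair.

By regularity and (S3), there is a pattern $D$ with substructures $X\cong A_t^j$ and $Y\cong A_s^j$ such that $a$ sends $X$ to $Y$ in almost all copies of $D$. If $Y\not\subset X$, then the completed amalgam of two copies of $D$ over $X$ gives two different values of $a$ at one piece. So $A_s^j$ embeds into $A_t^j$, whence $s\le t$. ∎

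## 5. Applications: RK-ordering of P-points

S. Shelah [16] showed that the RK-ordering of P-points can consist of a single point. We can now replace that point by $T$.

**Theorem 5.1** (CH + $\diamondsuit(S^2_1)$). *For each nonempty countable, well-founded, rooted ordered set $T$, there is a proper bounding $\aleph_2$-cc forcing after which the RK-ordering of all P-points is isomorphic to $T$.*

*Proof.* Apply Corollary 3.6 to the scaffold of Proposition 4.3. In the extension, the filter generated by $\mathcal G$ is still a scaffold with a base of rich sets, and it carries all P-points. By Theorem 4.4, applied in the extension, $t\mapsto p_t$ is the required isomorphism. ∎

The hypothesis holds in $L$ and can be forced over any model. The empty order is covered by [19]. So the Main Theorem follows.

A. Blass [2] proved in ZFC that two P-points below a common P-point have a common lower bound. Combining this with Theorem 5.1, we obtain the classification.

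**Corollary 5.2.** *A countable well-founded ordered set is isomorphic, in some forcing extension, to the RK-ordering of all P-points if and only if no two distinct minimal elements have a common upper bound. In particular, every countable ordinal and every finite ordered set with a least element can occur.*

Under $\mathfrak b=\mathfrak c$, every P-point has a strictly RK-greater one, and every RK-increasing $\omega$-sequence of P-points has a P-point upper bound [18]. Taking $T=\omega$ and $T=\omega+1$ shows that neither of these conclusions implies the other.

**Corollary 5.3.** *Each of the following is consistent with the existence of infinitely many P-points.*

1. *Every P-point has a strictly RK-greater P-point, but no strictly RK-increasing $\omega$-sequence of P-points has a P-point upper bound.*
2. *Strictly RK-increasing $\omega$-sequences of P-points exist, and there is an RK-greatest P-point.*

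A. Starosolski [18] asks for the least length of an unbounded increasing sequence of P-points. In the first of these models it is $\omega$, and in the second there is no such sequence.

Countability of $T$ was used to obtain countably many cells, and well-foundedness was used in Fact 4.1. We do not know how far these assumptions can be relaxed.

**Question 5.4.** Can the RK-ordering of all P-points be isomorphic to $\omega_1$? Which countable orders that are not well-founded can occur?
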